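\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Rmk}[equation]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\oT}{\overline{\mathcal T}}
\newcommand{\sd}{\mathsf d}
\newcommand{\sP}{\mathsf P}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
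\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Effective torus counting]{Effective torus counting and phase transitions for self-joinings of Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga_\rho<\prod_{i=1}^d\PSL_2(\CC)$ be a Zariski-dense self-joining of a convex-cocompact Kleinian group. Edwards, Lee and Oh found the leading term for the number of small tori in a $\Ga_\rho$-admissible torus packing. We prove their theorem with a power saving error term. We also remove their hypothesis that the $d$ circles of a torus cut out the same subset of the limit set. If $\cP$ is a bounded packing consisting of finitely many orbits, and its $d$ factors are locally finite, then
$$\#\{T\in\cP:\Vol(T)>s\}=s^{-\delta}\,Q(\log(1/s))+O(s^{-\delta+\eta})$$
for some $\eta>0$ and some polynomial $Q$ of degree at most $d-1$. We determine $\delta$ and $\deg Q$ from the critical exponents of the stabilizers of the circles. This gives a necessary and sufficient condition for the Edwards--Lee--Oh formula to hold for such packings.
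\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper sharpens and extends the torus-counting theorem of Edwards, Lee and Oh \cite{ELO}. We first recall what is known in dimension one.

\subsection*{Circle counting}
A family of circles in $\hat\CC=\CC\cup\{\infty\}$ is \emph{locally finite} if no sequence of distinct members converges to a circle. Suppose that such a family consists of finitely many orbits of a Zariski-dense convex-cocompact group with critical exponent $\delta$. Following the work of Kontorovich and Oh \cite{KO} on Apollonian packings, Oh and Shah \cite{OS} showed that the number of circles of radius at least $s$ meeting a given region is asymptotic to a multiple of $s^{-\delta}$. Power saving error terms in circle counting were obtained by Lee and Oh \cite{LO2} and Pan \cite{Pan}; see Edwards \cite{Ed} for a recent improvement and further references.

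\subsection*{Torus counting}
Let $[d]=\{1,\dots,d\}$ and $G=\prod_{i=1}^d\PSL_2(\CC)$. Let $\Ga<\PSL_2(\CC)$ be convex-cocompact, and let $\rho_1=\mathrm{id},\rho_2,\dots,\rho_d$ be faithful convex-cocompact representations of $\Ga$. We assume throughout that the self-joining
$$\Ga_\rho=\{(\rho_1(g),\dots,\rho_d(g)):g\in\Ga\}$$
is Zariski-dense in the real algebraic group $G$. We write $f_i:\La_\Ga\to\La_{\rho_i(\Ga)}$ for the equivariant homeomorphism between limit sets, and $\La_\rho=\{(f_i(\xi))_i:\xi\in\La_\Ga\}\subset\hat\CC^d$. A \emph{torus} is a tuple of circles $T=(C_1,\dots,C_d)$, which we also regard as the set $\prod C_i$.

\begin{Def}
A family $\cP$ of tori is a \emph{weakly admissible} packing if it is a nonempty finite union of $\Ga_\rho$-orbits of tori $(C_1,\dots,C_d)$ for which every $\rho_i(\Ga)C_i$ is locally finite. It is \emph{admissible} if, in addition, these tori satisfy
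\begin{equation}\label{adm}
f_i(C_1\cap\La_\Ga)=C_i\cap\La_{\rho_i(\Ga)}\qquad\text{for all }i\in[d].
\end{equation}
\end{Def}

Fix a linear form $\psi(t)=\sum\psi_it_i$ on $\RR^d$ with all $\psi_i>0$. If $T$ has radii $r_1,\dots,r_d<\infty$, put $\mathbf v(T)=-(\log r_i)_i$. Tori with a line among their factors are not counted. For a bounded set $E\subset\CC^d$, let
$$N_R(\cP,\psi,E)=\#\{T\in\cP:\psi(\mathbf v(T))<R,\ T\cap E\ne\emptyset\}.$$
The choice $\psi(t)=\sum t_i$ orders the tori by their volume $\Vol(T)=\prod 2\pi r_i$. We call $E$ \emph{regular} if it is bounded and $\partial E$ lies in a proper real algebraic subvariety of $\CC^d$.

Let $o=(0,1)\in\bH^3$ and $\sd_i(g)=\sd(\rho_i(g)o,o)$, and let $\delta_\psi$ be the abscissa of convergence of $\sum_{g\in\Ga}e^{-a\sum\psi_i\sd_i(g)}$. The main theorem of \cite{ELO} states that, for admissible $\cP$ and regular $E$,
\begin{equation}\label{elo}
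\lim_{R\to\infty}e^{-\delta_\psi R}N_R(\cP,\psi,E)=c_{\cP,\psi}\,\omega_\psi(E).
\end{equation}
Here $0<c_{\cP,\psi}<\infty$, and $\omega_\psi$ is the measure on $\La_\rho\cap\CC^d$ recalled in \eqref{omega}. We first state a special case of our results.

\begin{thm}\label{A}
If $\cP$ is admissible and $E$ is regular, then there is $\eta>0$ such that
$$N_R(\cP,\psi,E)=c_{\cP,\psi}\,\omega_\psi(E)\,e^{\delta_\psi R}+O(e^{(\delta_\psi-\eta)R}).$$
The exponent $\eta$ depends on $E$ only through the degree of a nonzero polynomial vanishing on $\partial E$.
\end{thm}

\subsection*{More general torus-counting theorems}
Without \eqref{adm}, some circles of a torus may keep their size while the others shrink. To describe the effect of this, consider first one orbit $\cP=\Ga_\rho T$. For $I\subset[d]$, set
\begin{gather*}
\Ga_I=\{g\in\Ga:\rho_i(g)C_i=C_i\text{ for all }i\in I\},\qquad \ell_I(g)=\sum_{i\notin I}\psi_i\sd_i(g),\\
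\La_I=\{\xi\in\La_\Ga:f_i(\xi)\in C_i\text{ for all }i\in I\}.
\end{gather*}

\begin{Def}
A subset $I\subsetneq[d]$ is \emph{essential} if $\La_I$ is infinite and $\La_{I\cup\{j\}}\ne\La_I$ for every $j\notin I$. For such $I$, let $\delta_I$ be the abscissa of convergence of $\sP_I(a)=\sum_{g\in\Ga_I}e^{-a\ell_I(g)}$. We define
\begin{itemize}
\item $\delta=\max\{\delta_I:I\text{ essential}\}$;
\item $m$ to be the maximal length of a chain $I_1\supsetneq\dots\supsetneq I_m$ of essential sets with $\delta_{I_1}=\dots=\delta_{I_m}=\delta$.
\end{itemize}
For a finite union of orbits, $(\delta,m)$ is the lexicographic maximum of the pairs attached to the orbits.
\end{Def}

The empty set is essential by Zariski-density, and $\delta_\emptyset=\delta_\psi$. Hence $\delta\ge\delta_\psi$ and $1\le m\le d$. Condition \eqref{adm} says that all the $\La_{\{i\}}$ coincide. In that case no other set is essential, so $(\delta,m)=(\delta_\psi,1)$.

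Recording centers and radii, we view tori as points of $\cY=\CC^d\times[0,\infty)^d$. The following is our main theorem.

\begin{thm}\label{B}
Let $\cP$ be weakly admissible. There are $\eta>0$ and a nonzero Radon measure $\mu$ on $\cY$ such that, for every compactly supported Lipschitz function $\Phi:\cY\to\RR$ and all $R\ge1$,
$$\sum_{T\in\cP,\ \psi(\mathbf v(T))<R}\Phi(T)=e^{\delta R}Q_\Phi(R)+O\big(\|\Phi\|_{\Lip}\,e^{(\delta-\eta)R}\big).$$
Here $Q_\Phi$ is a polynomial of degree at most $m-1$ whose coefficient of $R^{m-1}$ is $\mu(\Phi)$. The implied constant is uniform over $\Phi$ supported in a fixed compact set. Moreover:
\begin{enumerate}
\item if $\delta=\delta_\psi$, then $\mu$ is a positive multiple of $\omega_\psi$, placed on $\CC^d\times\{0\}$;
\item if $\delta>\delta_\psi$, then $\mu(\CC^d\times\{0\})=0$.
\end{enumerate}
In particular, if $\cP$ is bounded, there is a polynomial $Q$ of degree exactly $m-1$ with
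$$\#\{T\in\cP:\psi(\mathbf v(T))<R\}=e^{\delta R}Q(R)+O(e^{(\delta-\eta)R}).$$
\end{thm}

In case (2), a typical counted torus has a circle of macroscopic size. For the counting function $N_R$ we obtain the following trichotomy, whose first case contains Theorem \ref{A}.

\begin{thm}\label{C}
Let $\cP$ be weakly admissible.
\begin{enumerate}
\item If $\delta=\delta_\psi$ and $m=1$, then the conclusion of Theorem \ref{A} holds.
\item If $\delta=\delta_\psi$ and $m\ge2$, then there is $c>0$ such that, for all regular $E$,
$$N_R(\cP,\psi,E)=(c\,\omega_\psi(E)+o(1))\,R^{m-1}e^{\delta_\psi R}.$$
\item If $\delta>\delta_\psi$, then $N_R(\cP,\psi,E)\asymp R^{m-1}e^{\delta R}$ for every sufficiently large ball $E$ centered at the origin.
\end{enumerate}
Thus \eqref{elo} holds for all regular $E$ if and only if $\delta_I<\delta_\psi$ for every nonempty essential set $I$ of every orbit in $\cP$.
\end{thm}

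\begin{Rmk}
We know of no earlier error term in \eqref{elo} for $d\ge2$, and of no earlier asymptotic formula without \eqref{adm}. For the related problem of counting orbit points of Anosov groups, see \cite{CZZZ,ELO2}, and see \cite{GLW} for the continuation of Poincar\'e series. Our exponent $\eta$ is not explicit, and we do not treat groups with cusps.
\end{Rmk}

All three cases of Theorem \ref{C} occur, and so does the maximal value $m=d$.

\begin{Ex}
(1) Let $d=2$, and suppose that a component of $\hat\CC-\La_\Ga$ is a round disk, as in the examples of \cite[\S1]{ELO}. Let $C_1$ be its boundary and let $C_2$ be any circle disjoint from $\La_{\rho_2(\Ga)}$. Then $\cP=\Ga_\rho(C_1,C_2)$ is weakly admissible, with essential sets $\emptyset$ and $\{1\}$.

Take $\psi(t)=\kappa t_1+t_2$. By Sullivan \cite{Su}, $\delta_{\{1\}}$ is the Hausdorff dimension $D\ge1$ of the curve $f_2(C_1)$, and $\Ga$ and $\rho_2(\Ga)$ have critical exponents less than $2$. The exponent $\delta_\psi$ is continuous and strictly decreasing in $\kappa$. It exceeds $D$ for small $\kappa$ by Lemma \ref{growth}(2), and it is less than $1$ at $\kappa=1$ by the Cauchy--Schwarz inequality. So there is $\kappa_0\in(0,1)$ such that the number of tori in a large ball has order
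$$e^{\delta_\psi R}\quad(\kappa<\kappa_0),\qquad Re^{DR}\quad(\kappa=\kappa_0),\qquad e^{DR}\quad(\kappa>\kappa_0).$$
In particular, \eqref{elo} fails for the count by volume.

(2) Let $\Ga$ be free on $a_1,\dots,a_{d+1}$, and let each $\rho_i$ be a classical Schottky representation. For $i<d$, arrange that $\rho_i(a_1),\dots,\rho_i(a_{d+1-i})$ preserve $C_i$ and have Schottky circles orthogonal to $C_i$. Arrange that all other Schottky disks of $\rho_i$, and all those of $\rho_d$, miss the corresponding circle. For a generic such choice, $\Ga_\rho$ is Zariski-dense.

The essential sets are $[j]=\{1,\dots,j\}$ for $0\le j\le d-1$, and $\delta_{[j]}$ depends only on $\psi_{j+1},\dots,\psi_d$. By Lemma \ref{growth}(2), $\delta_{[j-1]}>\delta_{[j]}$ for small $\psi_j$, while $\delta_{[j-1]}\to0$ as $\psi_j\to\infty$. We can therefore choose $\psi_{d-1},\dots,\psi_1$ successively so that all these exponents agree. Then $m=d$.
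\end{Ex}

\subsection*{On the proof of Theorem \ref{B}}
The proof in \cite{ELO} uses local mixing on $\Ga_\rho\backslash G$. We study instead the Dirichlet series of the packing by transfer operators, in the tradition of Lalley \cite{La} and Pollicott--Urba\'nski \cite{PU}. We list the tori by a finite automaton that remembers which circles have not yet begun to shrink. The transfer operator is block triangular along the strongly connected components, as is usual for automata of hyperbolic groups \cite{CF,Go,Ca}. Each component of maximal growth contributes a simple pole, and chains of components produce the powers of $R$.

The error term comes from Dolgopyat's method \cite{Do}, with distances measured by the sizes of cylinders as in Stoyanov \cite{St}. Spectral bounds of this kind were proved by Chow and Sarkar \cite{CS} for flows of Zariski-dense Anosov groups, and applied to closed orbits; see also \cite{DMS}. We need them for each component of our automaton, where the relevant subgroup need not be Zariski-dense. Proposition \ref{uni} derives the required non-integrability from the positivity of $\psi$, for any non-elementary subgroup.

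\subsection*{Organization}
\begin{itemize}
\item Section \ref{s2} collects facts on Poincar\'e series and conformal measures.
\item Sections \ref{s3} and \ref{s4} construct the automaton and the transfer operators.
\item Sections \ref{s5} and \ref{s6} prove the spectral bounds.
\item Section \ref{s7} continues the Dirichlet series and identifies the limit measure.
\item Section \ref{s8} proves Theorems \ref{B} and \ref{C}.
\item Section \ref{s9} bounds the measure of neighborhoods of subvarieties.
\end{itemize}

\section{Self-joinings, Poincar\'e series and conformal measures}\label{s2}

Passing to a subgroup of finite index changes none of $\delta$, $m$, $\delta_\psi$ and $\omega_\psi$. By Selberg's lemma we may therefore assume that $\Ga$ is torsion-free. We let $g\in\Ga$ act on $\hat\CC^d$ through $\rho$.

Fix a finite symmetric generating set of $\Ga$, with word length $|\cdot|$, and identify the Gromov boundary with $\La_\Ga$. Each orbit map $g\mapsto\rho_i(g)o$ is a quasi-isometric embedding. By the Morse lemma it sends word geodesics uniformly close to hyperbolic geodesics. Hence
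\begin{equation}\label{add}
\sd_i(g)\asymp|g|,\qquad \sd_i(uw)=\sd_i(u)+\sd_i(w)+O(1)\quad\text{if }|uw|=|u|+|w|.
\end{equation}
We fix $\theta\in(0,1)$ with $e^{-\sd_i(g)}\le\theta^{2|g|}$ for all $i$ and $g$.

\subsection*{Poincar\'e series}
The next lemma is a variant of results of Coornaert \cite{Co} and Dal'bo--Otal--Peign\'e \cite{DOP}.

\begin{lem}\label{growth}
Let $\Ga'<\Ga$ be non-elementary and quasiconvex, and let $I\subsetneq[d]$. Let $a_0>0$ be the abscissa of $\sP(a)=\sum_{g\in\Ga'}e^{-a\ell_I(g)}$. The following hold for $a_0<a\le a_0+1$.
\begin{enumerate}
\item $\sP(a)\asymp(a-a_0)^{-1}$.
\item Let $\Ga''<\Ga'$ be quasiconvex with $\La_{\Ga''}\ne\La_{\Ga'}$, and let $\mathcal R$ consist of one element minimizing $\ell_I$ from each coset in $\Ga''\backslash\Ga'$. Then $\sum_{g\in\mathcal R}e^{-a\ell_I(g)}\gg\sP(a)$. Moreover, the series of $\Ga''$ has abscissa less than $a_0$.
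\end{enumerate}
\end{lem}

\begin{proof}
(1) Here we use a word length on $\Ga'$, for which \eqref{add} also holds. Put $b_n=\sum_{|g|=n}e^{-a\ell_I(g)}$, for $0\le a\le a_0+1$. Cutting geodesics gives $b_{n+k}\ll b_nb_k$.

There is $L$ such that, for any $g,g'$, some $f$ with $|f|\le L$ satisfies $|gfg'|\ge|g|+|g'|$ \cite[Lem.~2.4]{Go}. For fixed $|g|=n$ and $|g'|=k$, the map $(g,g')\mapsto gfg'$ has fibers of bounded size, because $g$ lies near a geodesic from $1$ to $gfg'$. Thus $b_nb_k\ll\sum_{j=0}^Lb_{n+k+j}\ll b_{n+k}$.

Fekete's lemma gives $b_n\asymp e^{n\mathsf p(a)}$ for some $\mathsf p(a)$, uniformly in $a$. Since $\ell_I(g)\asymp|g|$, we have $\mathsf p(a)-\mathsf p(a')\asymp a'-a$ for $a<a'$. Hence $\mathsf p(a_0)=0$, and (1) follows by summing over $n$.

(2) Choose an open set $O\subset\bH^3\cup\hat\CC$ that meets $\La_{\Ga'}$ and whose closure misses $\La_{\Ga''}$. Every $\Ga'$-orbit meets $O$, so finitely many $\Ga'$-translates of $O$ cover the compact set $\overline{\Ga'o}$. Therefore $\sP(a)\ll\sum_{g\in\Ga',\,go\in O}e^{-a\ell_I(g)}$. The group $\Ga''$ acts properly discontinuously off its limit set, so each coset $\Ga''g$ contributes boundedly many terms to this sum. This proves the first claim.

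By the triangle inequality,
$$\sP(a)\ge\sum_{g\in\Ga''}e^{-a\ell_I(g)}\sum_{g\in\mathcal R}e^{-a\ell_I(g)}.$$
So the series of $\Ga''$ converges at $a_0$. If $\Ga''$ is non-elementary, (1) shows that its abscissa is less than $a_0$. Otherwise its abscissa is at most $0$.
\end{proof}

\subsection*{Patterson--Sullivan measures}
Let $\beta_\xi(go,o)\in\RR^d$ have coordinates $\lim_{p\to\xi_i}(\sd(\rho_i(g)o,p)-\sd(o,p))$. A finite measure $\nu$ on $\La_\rho$ is \emph{conformal of dimension $a$} if
$$\frac{dg_*\nu}{d\nu}(\xi)=e^{-a\psi(\beta_\xi(go,o))}\qquad\text{for all }g\in\Ga.$$
We use two known results. There is exactly one conformal probability measure $\nu_\psi$ of dimension $\delta_\psi$ on $\La_\rho$ (\cite{Qu}, \cite[Thm.~1.3]{LO}). It vanishes on every proper real algebraic subvariety of $\hat\CC^d$ \cite[\S9]{ELO}. The measure in \eqref{elo} is
\begin{equation}\label{omega}
d\omega_\psi(z)=\prod_{i=1}^d(1+|z_i|^2)^{\delta_\psi\psi_i}\,d\nu_\psi(z),\qquad z\in\CC^d.
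\end{equation}

Fix a large $L$. The \emph{shadow} $O(g)\subset\La_\rho$ is the set of endpoints of word geodesic rays from $1$ that pass within distance $L$ of $g$. The shadows with $|g|=n$ cover $\La_\rho$ with bounded multiplicity and have spherical diameter $O(\theta^n)$. On $O(g)$ we have $\psi(\beta_\xi(go,o))=-\ell_\emptyset(g)+O(1)$. Hence, if $\nu$ is conformal of dimension $a$,
\begin{equation}\label{shadow}
\nu(A)\asymp e^{-a\ell_\emptyset(g)}\nu(g^{-1}A)\qquad\text{for Borel sets }A\subset O(g).
\end{equation}
The diameter of $\La_\rho-g^{-1}O(g)$ tends to $0$ as $L\to\infty$, uniformly in $g$. Since $\nu_\psi$ has no atoms, we can choose $L$ so that $\nu_\psi(g^{-1}O(g))\ge1/2$ for all $g$.

\section{Properties of weakly admissible torus packings}\label{s3}

In Sections \ref{s3}--\ref{s7}, $\cP=\Ga_\rho T$ is a single weakly admissible orbit, with $T=(C_1,\dots,C_d)$.

\subsection*{Circles as Hermitian forms}
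Let $V$ be the space of Hermitian $2\times2$ matrices with the Hilbert--Schmidt norm. An element $g\in\SL_2(\CC)$ acts on the right by $q\cdot g=g^*qg$. Its operator norm on $\CC^2$ satisfies $\|g\|^2=e^{\sd(go,o)}$, and its singular values on $V$ are $\|g\|^2,1,1,\|g\|^{-2}$. Thus $g$ has norm $\|g\|^2$ on both $V$ and $\wedge^2V$.

For $q\ne0$, the set $\{[\zeta]\in\mathbb P^1(\CC):\zeta^*q\zeta=0\}$ is a circle if $\det q<0$ and a point if $\det q=0$. So circles and points form a compact subset $\overline{\mathcal C}\subset\mathbb P(V)$. We give it the metric
$$\dist([q],[q'])=\frac{\|q\wedge q'\|}{\|q\|\,\|q'\|}.$$
The space $\oT=\overline{\mathcal C}^{\,d}$, with the maximum metric, contains all tori and also $\hat\CC^d$.

For $T'=([q_i])_i\in\oT$ and $g\in\Ga$, put $T'\cdot g=([q_i\cdot\rho_i(g)])_i=g^{-1}T'$. Define a cocycle $\sigma=(\sigma_i)_i$ by
$$\sigma_i(T',g)=\log\frac{\|q_i\cdot\rho_i(g)\|}{\|q_i\|}\le\sd_i(g).$$
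For $\xi\in\hat\CC^d$ we have $\sigma(\xi,g)=\beta_\xi(go,o)$.

If $T'$ is a torus, we normalize $\det q_i=-1$ and set $t(T')=(\log\|q_i\|)_i$. Then $t(T'\cdot g)=t(T')+\sigma(T',g)$. We abbreviate $t_i(g)=t_i(T\cdot g)$. If $\hat C_i\subset\bH^3$ is the plane bounded by $C_i$, then
$$e^{2t_i(g)}=2\cosh\big(2\sd(\rho_i(g)o,\hat C_i)\big),\quad\text{so}\quad t_i(g)=\sd(\rho_i(g)o,\hat C_i)+O(1).$$
Weak admissibility means that only finitely many circles $\rho_i(g)^{-1}C_i$ have $t_i(g)$ below a given bound.

\subsection*{Stabilizers}
\begin{lem}\label{qc}
Each $\Ga_I$ is quasiconvex, with limit set $\La_I$. Moreover, $t_i$ is bounded along a geodesic ray from $1$ if and only if its endpoint lies in $\La_{\{i\}}$.
\end{lem}

\begin{proof}
For any $K$, the set $\{g:t_i(g)\le K\text{ for all }i\in I\}$ is a finite union of cosets $\Ga_Ig$. It therefore lies in a bounded neighborhood of $\Ga_I$.

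Consider a word geodesic from $1$ to a point of $\Ga_I\cup\La_I$. By the Morse lemma and the convexity of the distance to $\hat C_i$, the functions $t_i$ with $i\in I$ are uniformly bounded along it. So it stays uniformly close to $\Ga_I$. This shows that $\Ga_I$ is quasiconvex and that its limit set contains $\La_I$. The converse assertions hold because a bounded neighborhood of $\hat C_i$ accumulates only on $C_i$.
\end{proof}

The next lemma says that once a circle is small, it shrinks at the maximal rate.

\begin{lem}\label{escape}
There is $K$ such that, if $|uw|=|u|+|w|$ and $t_i(u)>K$, then $t_i(uw)\ge t_i(u)+\sd_i(w)-O(1)$.
\end{lem}

\begin{proof}
Parametrize the geodesic from $o$ to $\rho_i(uw)o$ by arclength $s$. Let $y(s)$ be the hyperbolic sine of the signed distance to $\hat C_i$. Then $y''=y$, so $y(s)=A\sinh s+y(0)e^{-s}$ for some $A$. If $|y(s_0)|\ge\max(1,3|y(0)|)$, then for $s\ge s_0$,
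$$|y(s)|\ge\tfrac23e^{s-s_0}|y(s_0)|-|y(0)|\ge\tfrac13e^{s-s_0}|y(s_0)|.$$
Take $s=\sd_i(uw)$, and let $s_0\le s$ correspond to a point at bounded distance from $\rho_i(u)o$. The hypothesis on $y(s_0)$ holds if $K$ is large, and $s-s_0=\sd_i(w)+O(1)$.
\end{proof}

We enlarge $K$ so that $K\ge t_i(1)$ for all $i$, and so that $t_i(uw)>t_i(1)$ in the situation of Lemma \ref{escape}.

\subsection*{An automaton for the packing}
Order the words in the generators first by length and then lexicographically. Let $\mathsf L$ consist of the least word in each coset $\Ga_{[d]}g$. The words of $\mathsf L$ are geodesic, $\mathsf L$ is closed under prefixes, and $w\mapsto T\cdot w$ is a bijection from $\mathsf L$ onto $\cP$. The following fact goes back to Redfern \cite{Re}.

\begin{lem}
$\mathsf L$ is a regular language.
\end{lem}

\begin{proof}
The least words representing the elements of $\Ga$ form a biautomatic structure \cite[\S\S2.5, 3.4]{Ep}. So for each $h\in\Ga$, the normal forms $w$ that are preceded by the normal form of $hw$ form a regular language. It suffices to show that every normal form $w\notin\mathsf L$ has this property for some $h\in\Ga_{[d]}$ of bounded length.

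Let $h_0w$ be the least element of the coset of $w$, and let $L$ be a large constant. If $|h_0|\le2L$, take $h=h_0$. Otherwise, since $|h_0w|\le|w|$, the Gromov product of $h_0^{-1}$ and $w$ at $1$ is at least $|h_0|/2>L$. By hyperbolicity and Lemma \ref{qc}, the point at distance $L$ on the geodesic $w$ is within $O(1)$ of some $h^{-1}\in\Ga_{[d]}$. For large $L$ we get $|h|\le2L$ and $|hw|\le|w|-L+O(1)<|w|$.
\end{proof}

The \emph{type} of $w\in\mathsf L$ is
$$I(w)=\{i\in[d]:t_i(u)\le K\text{ for every prefix }u\text{ of }w\}.$$
By the choice of $K$,
\begin{equation}\label{stay}
\rho_i(w)C_i=C_i\quad\Longrightarrow\quad i\in I(w).
\end{equation}
The data consisting of $I(w)$ and the circles $\rho_i(w)^{-1}C_i$, $i\in I(w)$, take finitely many values, and they can be updated letter by letter. We adjoin these data to the states of a deterministic automaton for $\mathsf L$, and keep only the states reached by words of $\mathsf L$. The result is a finite directed graph, with edges labeled by generators and an initial vertex $v_*$, such that:
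\begin{itemize}
\item the paths from $v_*$ spell the words of $\mathsf L$, each exactly once, and they reach every vertex;
\item the terminal vertex $v$ of $w\in\mathsf L$ determines $I(v):=I(w)$ and the circles $\rho_i(w)^{-1}C_i$ for $i\in I(v)$;
\item types can only decrease along edges.
\end{itemize}
We identify a finite path with the element of $\Ga$ that it spells. Every path spells a geodesic word.

\section{The torus counting series and transfer operators}\label{s4}

Let $X$ be the set of all finite paths starting at $v_*$, including the empty path $\varnothing$, together with all left-infinite paths. Let $X_v\subset X$ consist of those ending at $v$. For finite $x\in X$, set $\pi(x)=T\cdot x$, with coordinates $\pi_i(x)$. Whenever we write $xw$, the path $w$ is understood to start where $x$ ends.

\begin{lem}\label{contr}
The map $\pi$ extends to $\pi:X\to\oT$, with $\pi(xw)=\pi(x)\cdot w$, so that the following holds for $x,x'\in X_v$. If $i\in I(v)$, then $\pi_i(x)=\pi_i(x')$. If $i\notin I(v)$, then
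\begin{gather}
\sigma_i(\pi(x),w)=\sd_i(w)+O(1),\label{c1}\\
\dist(\pi_i(xw),\pi_i(x'w))\ll e^{-\sd_i(w)}\dist(\pi_i(x),\pi_i(x')),\label{c2}\\
|\sigma_i(\pi(x),w)-\sigma_i(\pi(x'),w)|\ll\dist(\pi_i(x),\pi_i(x')).\label{c3}
\end{gather}
\end{lem}

\begin{proof}
First let $x,x'$ be finite. The claim for $i\in I(v)$ holds by construction. If $i\notin I(v)$, write $x=uu'$ with $t_i(u)>K$. Lemma \ref{escape} and \eqref{add} give
$$t_i(xw)\ge t_i(u)+\sd_i(u')+\sd_i(w)-O(1)\ge t_i(x)+\sd_i(w)-O(1),$$
which proves \eqref{c1}. Thus $\rho_i(w)$ expands unit representatives of $\pi_i(x)$ and $\pi_i(x')$ by a factor $\asymp e^{\sd_i(w)}$. Its norm on $\wedge^2V$ and on $V$ is $e^{\sd_i(w)}$, which gives \eqref{c2} and \eqref{c3} respectively.

It follows that
\begin{equation}\label{hold}
\dist(\pi(x),\pi(x'))\ll\theta^{2n}\quad\text{if $x,x'$ have the same last $n$ edges}.
\end{equation}
Every left-infinite path shares arbitrarily many final edges with a finite path in $X$. So $\pi$ extends by continuity, and all the assertions pass to the limit.
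\end{proof}

Put $\tau(x,w)=\psi(\sigma(\pi(x),w))$. Then $\tau(x,ww')=\tau(x,w)+\tau(xw,w')$, and
\begin{equation}\label{taulip}
|\tau(x,w)-\tau(x',w)|\ll\dist(\pi(x),\pi(x'))\qquad(x,x'\in X_v).
\end{equation}

\subsection*{Transfer operators}
For $Z\subset X$, let $\cH(Z)$ be the Banach space of functions on $Z$ with finite norm
$$\|F\|_\theta=\|F\|_\infty+\sup\theta^{-n}|F(x)-F(x')|.$$
The supremum is over $n\ge0$ and over $x,x'\in Z$ with the same terminal vertex and the same last $n$ edges. By \eqref{hold}, $F\mapsto F\circ\pi$ is bounded from $C^{1/2}(\oT)$ to $\cH(X)$. The formula
$$\cL_sF(x)=\sum_{|w|=1}e^{-s\tau(x,w)}F(xw)$$
defines an entire family of bounded operators on $\cH(X)$. For $\Re s$ large,
\begin{equation}\label{series}
\hat Z(s,F):=\sum_{T'\in\cP}F(T')e^{-s\psi(t(T'))}=e^{-s\psi(t(T))}\sum_{n\ge0}\cL_s^n(F\circ\pi)(\varnothing).
\end{equation}

By a \emph{component} we mean a strongly connected component $B$ of the graph. Its vertices have a common type $I=I(B)$. Let $X_B=\bigcup_{v\in B}X_v$. Let $\cL_{s,B}$ be the operator on $\cH(X_B)$ defined using only the edges of $B$, and put $\mathsf R_B(s)=\sum_n\cL_{s,B}^n$. Let $\mathsf E_{BB'}(s)$ be the block of $\cL_s$ given by the edges from $B$ to $B'\ne B$. Then
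\begin{equation}\label{blocks}
\sum_{n\ge0}\cL_s^n=\sum_{B_1\to\dots\to B_k}\mathsf R_{B_1}\mathsf E_{B_1B_2}\mathsf R_{B_2}\cdots\mathsf E_{B_{k-1}B_k}\mathsf R_{B_k}.
\end{equation}
This is a finite sum over \emph{chains}, that is, sequences of distinct components in which consecutive members are joined by an edge.

For a path $w$ in $B$, \eqref{c1} gives $\tau(x,w)=\ell_I(w)+O(1)$. Put $Z_n(a)=\sum e^{-a\ell_I(w)}$, the sum being over paths of length $n$ in $B$. From \eqref{hold} and \eqref{taulip} we get
\begin{equation}\label{LY}
\|\cL_{s,B}^nF\|_\theta\ll Z_n(\Re s)\big((1+|s|)\|F\|_\infty+\theta^n\|F\|_\theta\big),
\end{equation}
uniformly for $\Re s$ in a bounded interval.

\subsection*{Critical components}
Let $\delta_B$ be the abscissa of $\sP_B(a)=\sum_nZ_n(a)$, with $\delta_B=0$ if $B$ has no edges. A component of type $[d]$ has no edges, since only finitely many tori in $\cP$ have all $t_i\le K$.

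Fix $v\in B$, and let $\cS$ be the set of loops at $v$. Distinct loops spell distinct elements of $\Ga$. Every path in $B$ can be completed to a loop at $v$ by adding boundedly many edges at its two ends. Hence
\begin{equation}\label{loops}
\sP_B(a)\asymp\sum_{g\in\cS}e^{-a\ell_I(g)}.
\end{equation}

\begin{lem}\label{ess}
If $\delta_B>0$, then $\cS$ generates a non-elementary group, $I=I(B)$ is essential, and $\delta_B\le\delta_I$.
\end{lem}

\begin{proof}
A cyclic group has abscissa $0$, so the first claim follows from \eqref{loops}. Let $u$ be a path from $v_*$ to $v$. Since $v$ determines the circles indexed by $I$, we have $u\cS u^{-1}\subset\Ga_I$. So $\La_I$ is infinite, and the abscissa of $\sP_I$ is at least $\delta_B$.

Let $g\in\cS$ be nontrivial. Along the ray $uggg\cdots$, the function $t_i$ is bounded for $i\in I$, while $t_j\to\infty$ for $j\notin I$ by \eqref{c1}. By Lemma \ref{qc}, the endpoint of the ray lies in $\La_I-\La_{I\cup\{j\}}$ for every $j\notin I$.
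\end{proof}

In particular $\delta_B\le\delta$ for all $B$. We call $B$ \emph{critical} if $\delta_B=\delta$.

For critical $B$, the set $\Sigma_B$ of left-infinite paths in $B$ is an irreducible subshift of finite type. On $\cH(\Sigma_B)$, the operator $\cL_{a,B}$ is a Ruelle operator with a H\"older potential. We use the Ruelle--Perron--Frobenius theorem (\cite[Ch.~1]{Ba}, \cite[Ch.~2]{PP}): for real $a$, the spectral radius $e^{\mathsf p(a)}$ is an isolated, algebraically simple eigenvalue, with a positive eigenfunction and an eigenmeasure of full support. It follows that $Z_n(a)\asymp e^{n\mathsf p(a)}$. Since $\ell_I(w)\asymp|w|$, we obtain
\begin{equation}\label{rpf}
\mathsf p(\delta)=0,\qquad\mathsf p'(\delta)<0,\qquad Z_n(\delta)\asymp1,\qquad\sP_B(a)\asymp(a-\delta)^{-1}\ \text{ as }a\downarrow\delta.
\end{equation}

\begin{prop}\label{chain}
The critical components in a chain have strictly decreasing types, each essential with exponent $\delta$. In particular, there are at most $m$ of them. Moreover, $\hat Z(a,1)\gg(a-\delta)^{-m}$ as $a\downarrow\delta$.
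\end{prop}

\begin{proof}
By Lemma \ref{ess}, the type $I$ of a critical component is essential with $\delta_I=\delta$. Suppose that two critical components $B\ne B'$ in a chain have the same type $I$. Choose a path $u$ from $v_*$ to some $v\in B$, and a path $c$ from $v$ to some $v'\in B'$. As $g$ and $g'$ range over the loops at $v$ and $v'$, the words $ugcg'\in\mathsf L$ are distinct. So the elements $ugcg'(uc)^{-1}$ are distinct, and they belong to $\Ga_I$. By \eqref{loops} and \eqref{rpf}, $\sP_I(a)\gg(a-\delta)^{-2}$. This contradicts Lemma \ref{growth}(1).

For the lower bound, take a chain $I_1\supsetneq\dots\supsetneq I_m$ as in the definition of $m$, and put $I_0=[d]$. Since $I_j$ is essential, Lemma \ref{growth}(2) applies to $\Ga_{I_{j-1}}<\Ga_{I_j}$ and $\ell_{I_j}$. Let $\mathcal R_j$ be the resulting set of coset representatives. The products $g=g_1\cdots g_m$ with $g_j\in\mathcal R_j$ lie in distinct cosets of $\Ga_{[d]}$, so they give distinct tori $T\cdot g$.

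For each $i$, the factors $g_j$ with $i\in I_j$ come first in the product, and they fix $C_i$. Therefore $\psi(t(T\cdot g))\le\sum_j\ell_{I_j}(g_j)+O(1)$. Summing, we get $\hat Z(a,1)\gg\prod_j\sP_{I_j}(a)\gg(a-\delta)^{-m}$.
\end{proof}

\section{Non-integrability with uniform bounds}\label{s5}

Fix a critical component $B$ of type $I$, and put $\Sigma=\Sigma_B$ and $J=[d]-I$. All paths in this section lie in $B$. For a finite path $w$, let $[w]\subset\Sigma$ be the set of paths ending with $w$, and put
$$\varkappa(w)=\max_{i\in J}e^{-\sd_i(w)}.$$
By Lemma \ref{contr}, $\pi([w])$ has diameter $O(\varkappa(w))$.

Let $x,x'\in[w]$. Let $y,y'$ be right-infinite paths starting at the end of $w$, with initial segments $y_n,y'_n$ of length $n$. Define
$$\Delta_n=\big(\tau(x,y_n)-\tau(x',y_n)\big)-\big(\tau(x,y'_n)-\tau(x',y'_n)\big).$$
By \eqref{c2} and \eqref{taulip}, each bracket converges as $n\to\infty$. The limit $\Delta=\Delta(x,x';y,y')$ of $\Delta_n$ satisfies
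\begin{equation}\label{Dup}
|\Delta|\ll\varkappa(w),\qquad|\Delta-\Delta_n|\ll\theta^n\varkappa(w).
\end{equation}
We show that the first bound is sharp on every small cylinder.

\begin{prop}\label{uni}
There is $c>0$ such that, for every sufficiently long path $w$, there are $x,x'\in[w]$ and $y,y'$ with $|\Delta(x,x';y,y')|\ge c\,\varkappa(w)$.
\end{prop}

\begin{proof}
\emph{Step 1: a formula for loops.} Let $\cS$ be the set of loops at a vertex $v\in B$. For $g\in\cS$ and $i\in J$, write $g_i\in\SL_2(\CC)$ for either lift of $\rho_i(g)$. Fix a nontrivial loop $\gamma\in\cS$. Let the row vector $\xi_i$ and the column vector $\zeta_i$ be eigenvectors of the loxodromic matrix $\gamma_i$ for its eigenvalue of larger modulus. Then $\gamma_i^n\to\zeta_i\xi_i$ projectively, and \eqref{c1} gives $\pi_i(\cdots\gamma\gamma)=[\xi_i^*\xi_i]$.

For $h,g,k\in\cS$, take
$$x=\cdots\gamma\gamma hg,\quad x'=\cdots\gamma\gamma g,\quad y=k\gamma\gamma\cdots,\quad y'=\gamma\gamma\cdots.$$
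The coordinates in $I$ cancel in $\Delta$. For a row vector $\alpha$, we have $\|(\alpha^*\alpha)\cdot g_i\|=\|\alpha g_i\|^2$. Hence $\Delta(x,x';y,y')$ equals
$$\Delta_g(h,k):=2\sum_{i\in J}\psi_i\log\left|\frac{(\xi_ih_ig_ik_i\zeta_i)(\xi_ig_i\zeta_i)}{(\xi_ig_ik_i\zeta_i)(\xi_ih_ig_i\zeta_i)}\right|.$$
Apply \eqref{c1} and \eqref{add} to the path $gk\gamma^n$ following $\cdots\gamma\gamma h$, and let $n\to\infty$. This gives
\begin{equation}\label{transv}
|\xi_ih_ig_ik_i\zeta_i|\gg_{h,k}\|g_i\|\qquad\text{for all }g\in\cS.
\end{equation}

Any path $w$ extends to a loop $g=uwu'$ with $u,u'$ of bounded length. Then $\varkappa(g)\asymp\varkappa(w)$, and the cocycle identity gives $\Delta(xu',x'u';y,y')=\Delta(x,x';u'y,u'y')$. So if the proposition is false, there is a sequence of loops $g$, with $|g|\to\infty$, along which
\begin{equation}\label{contra}
\Delta_g(h,k)=o(\varkappa(g))\qquad\text{for all fixed }h,k\in\cS.
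\end{equation}

\emph{Step 2: the Zariski closure.} Let $H$ be the real Zariski closure in $\SL_2(\CC)^J$ of the semigroup of all tuples $(g_i)_{i\in J}$ with $g\in\cS$. It is a group. By Lemma \ref{ess}, none of its projections fixes a point of $\hat\CC$. A nontrivial unipotent subgroup of $\SL_2(\CC)$ has a unique fixed point, so the unipotent radical of $H$ projects trivially to each factor. Thus $H$ is reductive.

By Mostow's theorem (\cite{Mo}, \cite[\S1]{BH}), a reductive real algebraic subgroup of $\SL_2(\CC)^J$ has a conjugate that is stable under $g\mapsto g^*$, and this conjugate contains the polar factors of its elements. We conjugate $H$ in this way and transform $\xi,\zeta$ accordingly. This leaves $\Delta_g(h,k)$ unchanged and alters norms by bounded factors. So \eqref{transv} and \eqref{contra} persist.

\emph{Step 3: linearization.} For $g$ in our sequence, the polar decomposition reads
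$$g_i=\|g_i\|\,(\mathsf a_i\mathsf a_i^*+\lambda_i\mathsf b_i\mathsf b_i^*)\,u_i,\qquad\lambda_i=\|g_i\|^{-2}\to0.$$
Here $(\mathsf a_i,\mathsf b_i)$ is an orthonormal basis of $\CC^2$, and $u=(u_i)\in H$ is unitary. For a row vector $\alpha$, put $\phi_i(\alpha)=\alpha\mathsf b_i/\alpha\mathsf a_i$. For a column vector $\chi$, we then have
\begin{equation}\label{expand}
\alpha g_i\chi=\|g_i\|\,(\alpha\mathsf a_i)(\mathsf a_i^*u_i\chi)\Big(1+\lambda_i\,\phi_i(\alpha)\,\overline{\phi_i(\chi^*u_i^*)}\Big).
\end{equation}

Pass to a subsequence along which $\mathsf a_i$, $\mathsf b_i$ and $u$ converge, and $\lambda_i/\max_j\lambda_j\to\kappa_i\ge0$. Not all the $\kappa_i$ vanish. From now on $\mathsf a_i,\mathsf b_i,u,\phi_i$ denote the limits. By \eqref{transv}, the numbers $\xi_ih_i\mathsf a_i$ and $\mathsf a_i^*u_ik_i\zeta_i$ are nonzero for all $h,k\in\cS$.

Substitute \eqref{expand} into $\Delta_g(h,k)$. Only the last factor of \eqref{expand} survives. Dividing by $\max_j\lambda_j\asymp\varkappa(g)$ and using \eqref{contra}, we obtain
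\begin{equation}\label{lim}
\Psi_h(\zeta^*k^*u^*)=\Psi_h(\zeta^*u^*)\qquad\text{for all }h,k\in\cS.
\end{equation}
Here, for a tuple of row vectors $\alpha=(\alpha_i)$ with all $\alpha_i\mathsf a_i\ne0$,
$$\Psi_h(\alpha)=\sum_{i\in J}\psi_i\kappa_i\Re\Big[\big(\phi_i(\xi_ih_i)-\phi_i(\xi_i)\big)\overline{\phi_i(\alpha_i)}\Big].$$

\emph{Step 4: positivity.} Fix $h\in\cS$. After clearing denominators, \eqref{lim} is a real polynomial identity in $k$. So it holds for all $k\in H$ at which it is defined. The map $k\mapsto k^*u^*$ is a bijection of $H$. Therefore $\Psi_h$ is constant on the part of the orbit $\zeta^*H$ where it is defined.

In each coordinate, $\zeta^*\gamma^n\to\xi$ and $\zeta^*\gamma^nh\to\xi h$ projectively. The function $\Psi_h$ depends only on projective classes and is continuous at these two limits. Hence
$$0=\Psi_h(\xi h)-\Psi_h(\xi)=\sum_{i\in J}\psi_i\kappa_i\,|\phi_i(\xi_ih_i)-\phi_i(\xi_i)|^2.$$
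Choose $i$ with $\kappa_i>0$. Since all $\psi_j>0$, the line spanned by $\xi_i$ is fixed by $h_i$ for every $h\in\cS$. This contradicts Lemma \ref{ess}.
\end{proof}

\section{Spectral bounds}\label{s6}

The goal of this section is the main analytic ingredient of the paper.

\begin{thm}\label{res}
There is $\eta_1\in(0,\delta)$ such that every $\mathsf R_B(s)$ extends meromorphically from $\Re s>\delta$ to a neighborhood of $\Re s\ge\delta-\eta_1$. The extension is holomorphic, except for a simple pole at $\delta$ when $B$ is critical. Its norm is $O((1+|s|)^2)$ for $\delta-\eta_1\le\Re s\le\delta+1$ and $|s-\delta|\ge\eta_1$.
\end{thm}

For non-critical $B$ this is immediate from \eqref{LY}. So let $B$ be critical. We keep the notation of Section \ref{s5}, and write $\cL_s$ for $\cL_{s,B}$.

Let $h>0$ satisfy $\cL_\delta h=h$ on $\Sigma$. We may take $h$ to be the limit of the averages of the functions $\cL_\delta^n1$. Then \eqref{taulip} gives $|\log h(x)-\log h(x')|\ll\dist(\pi(x),\pi(x'))$ for $x,x'$ with the same terminal vertex. For $b\in\RR$, set
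$$p(x,w)=e^{-\delta\tau(x,w)}\frac{h(xw)}{h(x)},\qquad F_w(x)=e^{-\ii b\tau(x,w)}F(xw).$$
The normalized operator $M_bF=h^{-1}\cL_{\delta+\ii b}(hF)$ satisfies
$$M_b^nF=\sum_{|w|=n}p(\cdot,w)F_w,\qquad\sum_{|w|=n}p(\cdot,w)=1.$$
Let $\nu$ be the $M_0$-invariant probability measure on $\Sigma$. Integrating $M_0^{|w|}1_{[w]}$ gives
\begin{equation}\label{gibbs}
\nu([w])\asymp e^{-\delta\ell_I(w)}.
\end{equation}

\subsection*{Cells}
Fix $b_0>0$ and let $|b|\ge b_0$. No constant below depends on $b$. Put $r=\e/|b|$, where $\e<\min(1,b_0)$ will be chosen shortly. The \emph{cell} of $x\in\Sigma$ is $[u]$, where $u$ is the shortest terminal segment of $x$ with $\varkappa(u)\le r$. The cells partition $\Sigma$, and $\varkappa(u)\asymp r$ for each of them.

By Proposition \ref{uni} and \eqref{Dup}, we can fix $\e$ so small that each cell contains points $x_1,x_2$ for which, with suitable $y,y'$,
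\begin{equation}\label{phase}
\e\ll|b\,\Delta(x_1,x_2;y,y')|\le1.
\end{equation}

For distinct $x,x'$ in one cell, let $D(x,x')=\varkappa(u)/r$, where $u$ is their longest common terminal segment. Put $D(x,x)=0$. The following properties follow from \eqref{add}, Lemma \ref{contr} and \eqref{taulip}.
\begin{enumerate}
\item[(a)] $D(x,x')\ll1$, and for all $w$,
$$|\log p(x,w)-\log p(x',w)|+|b|\,|\tau(x,w)-\tau(x',w)|\ll D(x,x').$$
\item[(b)] If $|w|$ exceeds a fixed constant, then $xw$ and $x'w$ lie in one cell, and $D(xw,x'w)\ll\theta^{|w|}D(x,x')$.
\item[(c)] Let $[u]$ be a cell, $|u'|=k$, $x\in[u'u]$ and $x'\in[u]$. Then $D(x,x')\ll\theta^k$ if $x'\in[u'u]$, and $D(x,x')\gg_k1$ otherwise.
\end{enumerate}

Let $\cK_A$ be the set of pairs $(F,U)$ of continuous functions on $\Sigma$ with $U>0$ and $|F|^2\le U$ such that, for $x,x'$ in one cell,
$$U(x')\le e^{AD(x,x')}U(x),\qquad|F(x)-F(x')|\le A\,D(x,x')\sqrt{U(x)}.$$

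\begin{lem}\label{dolg}
There are $A>0$, $N\in\mathbb N$ and $\beta\in(0,1)$ with the following properties.
\begin{enumerate}
\item If $|F|\le1$ and $F$ depends only on the last $n$ edges, then $(M_b^nF,1)\in\cK_A$.
\item If $(F,U)\in\cK_A$, then there is $U'$ with $(M_b^NF,U')\in\cK_A$ and $\int U'd\nu\le(1-\beta)\int Ud\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: regularity.} By (a), for $x,x'$ in one cell,
$$|M_b^nF(x)-M_b^nF(x')|\ll\sum_{|w|=n}p(x,w)\Big(D(x,x')|F(xw)|+|F(xw)-F(x'w)|\Big).$$
This proves (1) for large $A$.

Now let $(F,U)\in\cK_A$, and put $F_1=M_b^NF$ and $U_1=M_0^NU$. Then $|F_1|^2\le U_1$ by the Cauchy--Schwarz inequality. By (b), if $N$ is large in terms of $A$, then $AD(xw,x'w)\le D(x,x')$ whenever $|w|=N$. The last display, (a) and Cauchy--Schwarz then show that $(F_1,U_1)\in\cK_{A_0}$, with $A_0$ independent of $A$ and $N$. We fix $A\ge2A_0$.

\emph{Step 2: cancellation at a point of each cell.} We claim that, for suitable $N$ and $\beta_0>0$, the points $x_1,x_2$ in \eqref{phase} satisfy
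\begin{equation}\label{cancel}
|F_1(x_j)|^2\le(1-\beta_0)U_1(x_j)\qquad\text{for $j=1$ or $j=2$}.
\end{equation}
We use the identity
$$U_1(x)-|F_1(x)|^2=\sum_{|w|=N}p(x,w)\Big(U(xw)-|F_w(x)|^2+|F_w(x)-F_1(x)|^2\Big).$$
Let $p_N>0$ be a lower bound for the weights, and put $\beta_0=p_N\beta_1^2$ with $\beta_1$ small. Suppose that \eqref{cancel} fails. Then for $j=1,2$ and every $w$ of length $N$, the nonnegative quantities $U(x_jw)-|F_w(x_j)|^2$ and $|F_w(x_j)-F_1(x_j)|^2$ are at most $\beta_1^2U_1(x_j)$. Hence
$$F_w(x_j)=(1+O(\beta_1))F_1(x_j)\ne0,\qquad U(x_jw)\le2|F(x_jw)|^2.$$
Together with (b), the second relation gives $F(x_2w)=(1+O(A\theta^N))F(x_1w)$. Therefore
$$e^{\ii b(\tau(x_1,w)-\tau(x_2,w))}=\big(1+O(\beta_1+A\theta^N)\big)\frac{F_1(x_2)}{F_1(x_1)}.$$
Taking $w=y_N$ and $w=y'_N$ and dividing, we find $|e^{\ii b\Delta_N}-1|\ll\beta_1+A\theta^N$. On the other hand, \eqref{Dup} and \eqref{phase} give $|e^{\ii b\Delta_N}-1|\gg\e$ for large $N$. Choosing $N$ large and then $\beta_1$ small gives a contradiction. This proves the claim.

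\emph{Step 3: the new majorant.} Since $(F_1,U_1)\in\cK_{A/2}$, (c) gives a fixed $k$ with the following property. In each cell $[u]$, the inequality $|F_1|^2\le(1-\beta_0/2)U_1$ holds on the subcylinder $[u'u]$, $|u'|=k$, containing the point given by \eqref{cancel}. Let $\Omega$ be the union of these subcylinders, one from each cell, and put
$$U'=(1-\beta_21_\Omega)U_1,\qquad0<\beta_2\le\beta_0/2.$$
Then $|F_1|^2\le U'$. The lower bound in (c) shows that $(F_1,U')\in\cK_A$ once $\beta_2$ is small in terms of $k$.

The function $U_1$ varies by a bounded factor on each cell, and $\nu([u'u])\gg_k\nu([u])$ by \eqref{gibbs}. So $\int_\Omega U_1d\nu\gg_k\int U_1d\nu=\int Ud\nu$, which proves (2).
\end{proof}

\begin{prop}\label{decay}
For each $b_0>0$ there is $\vartheta<1$ such that, on $\cH(X_B)$,
$$\|\cL_{\delta+\ii b}^n\|\ll(1+|b|)^2\vartheta^n\qquad(|b|\ge b_0,\ n\ge0).$$
\end{prop}

\begin{proof}
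Let $F\in\cH(\Sigma)$ with $\|F\|_\theta\le1$. It lies uniformly within $\theta^n$ of a function that is bounded by $1$ and depends only on the last $n$ edges. Iterating Lemma \ref{dolg} gives
$$\|M_b^{n+jN}F\|_{L^1(\nu)}\le\theta^n+(1-\beta)^{j/2}.$$
Since $M_b$ does not increase the $L^1(\nu)$ norm, $\|M_b^nF\|_{L^1(\nu)}\ll\vartheta_1^n$ for some $\vartheta_1<1$.

Now let $s=\delta+\ii b$, let $F\in\cH(X_B)$ with $\|F\|_\theta\le1$, and put $F'=\cL_s^nF$. Then $\|F'\|_{L^1(\nu)}\ll\vartheta_1^n$, and $\|F'\|_\theta\ll1+|b|$ by \eqref{LY} and \eqref{rpf}. Suppose that $x\in X_B$ ends with a path $w$ of length $k$ in $B$. Comparing $F'(x)$ with the mean of $F'$ over $[w]$ and using \eqref{gibbs}, we get
$$|F'(x)|\ll e^{O(k)}\vartheta_1^n+(1+|b|)\theta^k.$$
The function $\cL_s^kF'$ involves only such values, and $Z_k(\delta)\ll1$. Taking $k=\lfloor cn\rfloor$ with $c>0$ small, we conclude that $\|\cL_s^nF\|_\infty\ll(1+|b|)\vartheta_2^n$ for all $n$, with $\vartheta_2<1$. Applying \eqref{LY} to $\cL_s^n(\cL_s^nF)$ finishes the proof.
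\end{proof}

\subsection*{Proof of Theorem \ref{res}}
For $\Re s>\delta$, the series $\mathsf R_B(s)$ converges to $(1-\cL_s)^{-1}$ by \eqref{LY}. Its norm is $O(1+|s|)$ when $\Re s\le\delta+1$ stays away from $\delta$.

We next consider $s$ near $\delta$. Let $\cH_0\subset\cH(X_B)$ be the $\cL_s$-invariant subspace of functions vanishing on $\Sigma$. For $F\in\cH_0$ we have $|F(xw)|\le\theta^{|w|}\|F\|_\theta$ whenever $w$ lies in $B$. Together with \eqref{LY}, this shows that $\cL_\delta$ has spectral radius less than $1$ on $\cH_0$. So $(1-\cL_s)^{-1}$ is holomorphic on $\cH_0$ near $s=\delta$.

There is a retraction $X_B\to\Sigma$: keep the part of a path that lies in $B$ and, if this part is finite, precede it by an element of $\Sigma$ that depends only on its initial vertex. This retraction preserves agreement of the last $n$ edges. It therefore gives a splitting $\cH(X_B)=\cH_0\oplus\cH(\Sigma)$, for which $\cL_s$ is triangular. On $\cH(\Sigma)$, analytic perturbation of the simple eigenvalue $e^{\mathsf p(s)}$ and \eqref{rpf} show that $(1-\cL_s)^{-1}$ has a simple pole at $\delta$. Thus there is $b_0>0$ such that $\mathsf R_B$ extends to the square $|\Re s-\delta|,|\operatorname{Im}s|\le3b_0$, with a simple pole at $\delta$ as its only singularity.

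Finally let $|b|\ge2b_0$, and consider the subharmonic function
$$s\mapsto\log\|\cL_s^n\|-2\log(1+|b|)$$
on the disk of radius $b_0$ centered at $\delta+\ii b$. It is at most $O(n+1)$ on the disk, by \eqref{LY}. It is at most $n\log\vartheta+O(1)$ on the vertical diameter, by Proposition \ref{decay}. In either half-disk, the harmonic measure of the diameter seen from $a+\ii b$ tends to $1$ as $a\to\delta$. The two-constants theorem therefore gives $\eta_0>0$, independent of $b$ and $n$, such that
$$\|\cL_{a+\ii b}^n\|\ll(1+|b|)^2\vartheta^{n/2}\qquad\text{for }|a-\delta|\le\eta_0.$$
Summing over $n$ proves the theorem, for any $\eta_1<\min(\eta_0,b_0,\delta)$ that works for all of the finitely many components.\qed

\section{The limit measure}\label{s7}

We combine \eqref{series}, \eqref{blocks}, Proposition \ref{chain} and Theorem \ref{res}. The blocks $\mathsf E_{BB'}(s)$ are entire, with norm $O(1+|s|)$ in vertical strips. We obtain the following.

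\begin{prop}\label{Z}
The series $\hat Z(s,\cdot)$ converges absolutely for $\Re s>\delta$. As a function with values in the dual of $C^{1/2}(\oT)$, it extends meromorphically to a neighborhood of $\Re s\ge\delta-\eta_1$. Its only pole is at $\delta$ and has order exactly $m$. Away from the pole, it grows at most polynomially in $|s|$ on the strip $\delta-\eta_1\le\Re s\le\delta+1$.
\end{prop}

By positivity and the density of $C^{1/2}(\oT)$, the limit
$$\hat\mu(F)=\lim_{a\downarrow\delta}(a-\delta)^m\hat Z(a,F)$$
exists for every continuous $F$. It defines a nonzero finite measure $\hat\mu$, supported on the closure $\overline\cP\subset\oT$. Reindexing the series by $T'\mapsto T'\cdot g$ gives
\begin{equation}\label{conf}
\frac{dg_*\hat\mu}{d\hat\mu}=e^{-\delta\psi(\sigma(\cdot,g))}\qquad\text{for all }g\in\Ga.
\end{equation}

\begin{prop}\label{ident}
If $\delta=\delta_\psi$, then $\hat\mu$ is a positive multiple of $\nu_\psi$. If $\delta>\delta_\psi$, then $\hat\mu(\hat\CC^d)=0$.
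\end{prop}

\begin{proof}
Suppose that tori $g_nT$ converge to $\xi\in\hat\CC^d$. The point $\rho_i(g_n)o$ stays at a fixed distance from $\rho_i(g_n)\hat C_i$, so it converges to $\xi_i$. Thus $\xi\in\La_\rho$. By \eqref{conf}, the restriction $\nu$ of $\hat\mu$ to $\hat\CC^d$ is therefore a conformal measure of dimension $\delta$ on $\La_\rho$. If $\delta>\delta_\psi$, then \eqref{shadow} gives
$$\nu(\La_\rho)\ll\sum_{|g|=n}e^{-\delta\ell_\emptyset(g)}\longrightarrow0.$$

Now let $\delta=\delta_\psi$. By the uniqueness of $\nu_\psi$, it suffices to prove that $\hat\mu=\nu$. By local finiteness, $\overline\cP-\hat\CC^d$ is covered by the $\Ga$-translates of the sets
$$W_i=\{T'\in\overline\cP:T'_i=C_i\},$$
and each $W_i$ is open and closed in $\overline\cP$. In view of \eqref{conf}, we need only show that $\hat\mu(W_i)=0$.

By \eqref{stay}, $\hat Z(a,1_{W_i})$ is at most the sum of $e^{-a\psi(t(T\cdot w))}$ over the words $w\in\mathsf L$ with $i\in I(w)$. In the expansion \eqref{blocks}, this sum involves only chains whose types all contain $i$. Such a chain has at most $m-1$ critical components, because $\emptyset$ can be appended to their list of types. Hence $\hat Z(a,1_{W_i})\ll(a-\delta)^{-(m-1)}$, and $\hat\mu(W_i)=0$.
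\end{proof}

\subsection*{Euclidean coordinates}
The circle with center $z$ and radius $r\ge0$ is given by
$$q_{z,r}=\begin{pmatrix}1&-z\\-\bar z&|z|^2-r^2\end{pmatrix},\qquad\det q_{z,r}=-r^2.$$
This identifies $\cY$ with the open subset of $\oT$ on which no coordinate contains $\infty$. The functions $z_i$ and $r_i^2$ are smooth coordinates on it. Put
$$\mathsf h(z,r)=\prod_{i=1}^d\|q_{z_i,r_i}\|^{\psi_i}.$$
For a torus $T'\in\cY$, we then have
\begin{equation}\label{euc}
e^{-s\psi(\mathbf v(T'))}=\mathsf h(T')^s\,e^{-s\psi(t(T'))}.
\end{equation}
We define
$$d\mu=\frac{\mathsf h^\delta}{\delta\,(m-1)!}\,d\hat\mu\big|_\cY.$$

This measure is nonzero. Indeed, for any $T'\in\oT$, the elements $g\in G$ with $gT'\notin\cY$ form a proper algebraic subset. By Zariski-density, the $\Ga$-translates of $\cY$ cover $\oT$, and \eqref{conf} gives $\hat\mu(\cY)>0$. Since $\|q_{z,0}\|=1+|z|^2$, Proposition \ref{ident} and \eqref{omega} show that $\mu$ satisfies assertions (1) and (2) of Theorem \ref{B}.

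\section{Proof of the main counting theorems}\label{s8}

\subsection*{Proof of Theorem \ref{B}}
First let $\cP$ be a single orbit. Splitting $\Phi$ into its positive and negative parts, we may assume that $\Phi\ge0$. We normalize $\|\Phi\|_{\Lip}\le1$. Extended by zero, $\Phi\mathsf h^s$ is an entire family in $C^{1/2}(\oT)$, with norm $O(1+|s|)$ in vertical strips. By \eqref{euc},
$$Z(s):=\sum_{T'\in\cP}\Phi(T')e^{-s\psi(\mathbf v(T'))}=\hat Z(s,\Phi\mathsf h^s).$$
Proposition \ref{Z} continues $Z$ to $\Re s\ge\delta-\eta_1$, with a pole of order at most $m$ at $\delta$. For some fixed integer $k\ge1$, we have $|Z(s)|\ll(1+|s|)^{k-1}$ in the strip, away from the pole. Define $Q_\Phi$ by
$$e^{\delta R}Q_\Phi(R)=\operatorname*{Res}_{s=\delta}\frac{Z(s)e^{sR}}{s}.$$
Its degree is at most $m-1$, its coefficients are $O(1)$, and its coefficient of $R^{m-1}$ is $\mu(\Phi)$.

Let $N(R)$ be the sum in Theorem \ref{B}, and let $N_k$ be its $k$-fold integral from $-\infty$. Mellin inversion and a shift of the contour give
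$$N_k(R)=\frac1{2\pi\ii}\int_{\Re s=\delta+1}\frac{Z(s)e^{sR}}{s^{k+1}}\,ds=W(R)+O(e^{(\delta-\eta_1)R}).$$
Here $W$ is the residue at $\delta$, so $W^{(k)}(R)=e^{\delta R}Q_\Phi(R)$.

Let $\nabla$ be the forward difference operator with step $\e\in(0,1)$. Since $N$ is nondecreasing,
$$\e^{-k}\nabla^kN_k(R-k\e)\le N(R)\le\e^{-k}\nabla^kN_k(R).$$
It follows that
$$N(R)=e^{\delta R}Q_\Phi(R)+O\big(\e R^{m-1}e^{\delta R}+\e^{-k}e^{(\delta-\eta_1)R}\big).$$
The choice $\e=e^{-\eta_1R/(k+1)}$ proves the formula for any $\eta<\eta_1/(k+1)$.

For several orbits we add the formulas. Orbits with a smaller exponent are absorbed in the error term, and $\mu$ is the sum of the measures of the orbits that attain $(\delta,m)$. If $\cP$ is bounded, take $\Phi=1$ on its closure in $\cY$. Then $\mu(\Phi)>0$, which gives the last assertion.\qed

\subsection*{Proof of Theorem \ref{C}}
We use the following lemma, which is proved in Section \ref{s9}.

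\begin{lem}\label{nbhd}
If $E$ is regular, then the $\e$-neighborhood of $\partial E$ has $\omega_\psi$-measure $O(\e^\alpha)$ for $0<\e\le1$. Here $\alpha>0$ depends on $E$ only through the degree of a nonzero polynomial vanishing on $\partial E$.
\end{lem}

By local finiteness, only finitely many circles of $\rho_i(\Ga)C_i$ with radius at least $1$ meet a given bounded set. So the tori of $\cP\cap\cY$ that meet $E$ lie in a compact subset of $\cY$. Choose a compactly supported Lipschitz function $0\le\chi\le1$ that equals $1$ on this subset and on $\overline E\times\{0\}$. Using the Euclidean distance between subsets of $\CC^d$, put
\begin{align*}
\Phi^+(T')&=\chi(T')\max\{0,\,1-\e^{-1}\dist(T',E)\},\\
\Phi^-(T')&=\chi(T')\min\{1,\,\e^{-1}\dist(T',\CC^d-E)\}.
\end{align*}
Then $\|\Phi^\pm\|_{\Lip}\ll\e^{-1}$, and $N_R(\cP,\psi,E)$ lies between the sums in Theorem \ref{B} for $\Phi^-$ and $\Phi^+$.

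Suppose that $\delta=\delta_\psi$, so that $\mu=c\,\omega_\psi$. On $\CC^d\times\{0\}$, the functions $\Phi^\pm$ differ from $1_E$ only within distance $\e$ of $\partial E$. By Lemma \ref{nbhd}, $\mu(\Phi^\pm)=c\,\omega_\psi(E)+O(\e^\alpha)$. If $m=1$, Theorem \ref{B} gives
$$N_R(\cP,\psi,E)=c\,\omega_\psi(E)e^{\delta R}+O\big(\e^\alpha e^{\delta R}+\e^{-1}e^{(\delta-\eta)R}\big).$$
Taking $\e=e^{-\eta R/(1+\alpha)}$ proves (1), and with it Theorem \ref{A}. If $m\ge2$, we let $R\to\infty$ and then $\e\to0$ to obtain (2).

In case (3), the function $\Phi^+$ with $\e=1$ gives the upper bound. For the lower bound, fix a compactly supported Lipschitz function $0\le\Phi\le1$ with $\mu(\Phi)>0$. Every sufficiently large ball contains all the tori in its support.

Finally, in cases (2) and (3) the limit in \eqref{elo} is infinite for large balls. Case (1) holds exactly when $\delta_I<\delta_\psi$ for all nonempty essential sets $I$ of all orbits.\qed

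\section{PS-measures of neighborhoods of algebraic varieties}\label{s9}

It remains to make quantitative the fact that $\nu_\psi$ vanishes on subvarieties (\cite[\S9]{ELO}; see also \cite{KiO}). The result is an analogue of Guivarc'h's regularity theorem for stationary measures \cite{Gu}.

Fix $k\ge1$. Let $\mathcal W$ be the space of real-valued polynomials on $(\CC^2)^d$ that are homogeneous of bidegree $(k,k)$ in each pair $(\zeta_i,\bar\zeta_i)$. Evaluating $P\in\mathcal W$ on unit vectors defines a function $\hat P$ on $\hat\CC^d$, and we put $\|P\|=\|\hat P\|_\infty$. Since $\mathcal W$ is finite-dimensional, the functions $\hat P$ with $\|P\|=1$ are uniformly Lipschitz for the spherical metric.

\begin{thm}\label{reg}
There is $\alpha>0$ such that, for $0<\e\le1$,
$$\Theta(\e):=\sup_{\|P\|=1}\nu_\psi\{|\hat P|\le\e\}\ll\e^\alpha.$$
\end{thm}

\begin{proof}
The unit sphere of $\mathcal W$ is compact, and each zero set $\{\hat P=0\}$ is $\nu_\psi$-null. Hence $\Theta(\e)\to0$ as $\e\to0$.

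The group $G$ acts linearly on $\mathcal W$. So there is $\lambda\in(0,\theta)$ such that, whenever $\|P\|=1$ and $|g|=n$,
$$|\hat P(g\xi)|\ge\lambda^n|\widehat{P_g}(\xi)|\quad\text{for all }\xi,\qquad\text{where }P_g=\frac{P\circ g}{\|P\circ g\|}.$$
The set $A=\{|\hat P|\le\lambda^n\e\}$ therefore satisfies $\nu_\psi(g^{-1}A)\le\Theta(\e)$. By \eqref{shadow} and the bound $\nu_\psi(g^{-1}O(g))\ge1/2$,
$$\nu_\psi(A\cap O(g))\ll\nu_\psi(O(g))\,\Theta(\e).$$
The shadows $O(g)$ with $|g|=n$ that meet $A$ lie in $\{|\hat P|\le c\,\theta^n\}$ for a fixed $c$, and they have bounded multiplicity. Summing over them gives
$$\Theta(\lambda^n\e)\ll\Theta(c\,\theta^n)\,\Theta(\e),$$
with an implied constant independent of $n$ and $\e$. For one sufficiently large $n$ we thus have $\Theta(\lambda^n\e)\le\frac12\Theta(\e)$ for all $\e\le1$. Iterating proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nbhd}]
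Let $P_0$ be a nonzero real polynomial on $\CC^d$, of degree at most $k$, that vanishes on $\partial E$. Homogenizing gives $P\in\mathcal W$ with $\hat P(z)=P_0(z)\prod_i(1+|z_i|^2)^{-k}$. On the $\e$-neighborhood of $\partial E$ we have $|\hat P|\ll\e$, and the density in \eqref{omega} is bounded there. The lemma follows from Theorem \ref{reg}.
\end{proof}

\end{document}
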